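\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\def\1{\boldsymbol{1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Homomorphic sensing from samples]{Homomorphic sensing from samples and the ambiguity of unlabeled sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subseteq k^m$ consist of the samples, at $m$ general points, of an $n$-dimensional space of functions on an irreducible variety. For arbitrary linear maps $\tau_1,\dots,\tau_L$ we count the relations $\sum_a\tau_a(v_a)=0$ with $v_a\in V$ by a Hall-type formula. The formula does not depend on the functions, and its error is at most $L^2$. For two maps, $V$ behaves exactly like a general subspace, apart from the effect of constant functions. We then determine how unlabeled sensing fails below $2n$ measurements: in characteristic zero, if $n\to\infty$ and $n/(m-n)$ tends to a non-integer $\alpha>0$, the largest number of signals with the same shuffled samples is eventually exactly $2^{\lfloor\alpha\rfloor}$.
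\end{abstract}

\maketitle

\section{Introduction}

In \emph{unlabeled sensing} one must recover a vector of a known $n$-dimensional subspace $V\subseteq k^m$ from $r$ of its coordinates, whose positions are not given. For general $V$, every vector is determined if $r\ge 2n$ \citep{UHV}, and a general vector is determined if $r\ge n+1$. \emph{Homomorphic sensing} \citep{Ts,PT} explains such statements through conditions on two linear maps under which $\tau_1(v_1)=\tau_2(v_2)$ forces $v_1=v_2$ in a general $V$.

That theory has two limitations. It treats general points of the Grassmannian, whereas the samples of bandlimited signals, say, give a very special subspace. It also compares two vectors at a time, so it does not say how many signals can be confused when $n<r<2n$. This paper addresses both.

Let $k$ be an algebraically closed field, $Z$ an irreducible affine variety over $k$, and $F\subseteq k[Z]$ a subspace of dimension $n\ge1$. For $z=(z_1,\dots,z_m)\in Z^m$ put
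$$\ev_z f=(f(z_1),\dots,f(z_m)),\qquad V_z=\ev_z(F)\subseteq k^m .$$
A property holds for \emph{general} $z$ if it holds on a dense open subset of $Z^m$. The linear forms on $Z=k^n$ give a general subspace. Other examples are polynomials in any number of variables, trigonometric polynomials and spherical harmonics. Any $n$ independent analytic functions on a connected real analytic manifold $M$ are covered as well. Indeed, the Zariski closure $Z$ of their image in $\mathbb C^n$ is irreducible, and what holds for general $z$ holds for almost every point of $M^m$.

Let $\tau_1,\dots,\tau_L:k^m\to k^p$ be linear maps. For $u\in k^L$ set $\tau_u=\sum_a u_a\tau_a$, and for a subspace $U\subseteq k^L$ set
$$e(U)=\dim\sum_{u\in U}\im(\tau_u).$$
We study the solution space
$$K_z=\Big\{(f_1,\dots,f_L)\in F^L:\ \sum_{a=1}^L\tau_a(\ev_z f_a)=0\Big\}.$$
Every linear system in $L$ sampled signals has this form, including $\tau_1(v_1)=\dots=\tau_L(v_L)$. The main result is:

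\begin{thm}\label{thm:main}
Let $\delta=\max_U\,(n\dim U-e(U))$, where $U$ ranges over the subspaces of $k^L$.
\begin{enumerate}
\item[(i)] We have $\dim K_z\ge\delta$ for every $z$, and $\dim K_z\le\delta+L^2$ for general $z$.
\item[(ii)] If $e(U)\ge n\dim U+L^3$ for every $U\ne0$, then for general $z$ every element of $K_z$ is a tuple of constant functions.
\end{enumerate}
\end{thm}

Thus the Hall-type condition $e(U)\ge n\dim U$ is necessary for $K_z=0$. If $1\notin F$, it is also sufficient once we add a margin that depends on $L$ alone. In particular, all function spaces are almost equally good for homomorphic sensing. Given a finite set $\mathcal T$ of linear maps $k^m\to k^p$, call $f_1,\dots,f_L$ \emph{confusable} if $\tau_1(\ev_zf_1)=\dots=\tau_L(\ev_zf_L)$ for some $\tau_a\in\mathcal T$.

\begin{cor}\label{cor:transfer}
Let $F'$ be a finite-dimensional space of regular functions on any irreducible affine variety, with $\dim F'>n+L^3+L^2$. Suppose that at general sample points no $L$ distinct elements of $F'$ are confusable. Then for general $z$, among any $L$ confusable elements of $F$ there are two that differ by a constant.
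\end{cor}

For two maps no margin is needed. Write $\1$ for the all-ones vector.

\begin{thm}\label{thm:pairs}
Let $m\ge n$ and let $\tau_1,\tau_2:k^m\to k^p$ be linear. If $1\notin F$, let $V$ be a general $n$-dimensional subspace of $k^m$. If $1\in F$, let $V$ be general among those containing $\1$. Then for general $z$ we have $\dim V_z=n$ and
$$\dim(\tau_1V_z+\tau_2V_z)=\dim(\tau_1V+\tau_2V).$$
Moreover, the implication $\tau_1(v_1)=\tau_2(v_2)\Rightarrow v_1=v_2$ holds in $V_z$ if and only if it holds in $V$.
\end{thm}

So when $1\notin F$, the uniqueness criteria of \cite{Ts} and \cite{PT} for a general subspace apply to $V_z$ unchanged. The analogue of Theorem \ref{thm:pairs} for four maps is false (Remark \ref{rem:sharp}).

We turn to unlabeled sensing. For $r\le m$ define the \emph{ambiguity} $\ell_z(r)$ as the largest number of functions $f\in F$ whose multisets $\{f(z_1),\dots,f(z_m)\}$ have a common submultiset of size $r$.

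\begin{cor}\label{cor:2n}
Suppose that $r\ge2n$, or that $\operatorname{char}k=0$, $1\in F$ and $r\ge2n-1$. Then $\ell_z(r)=1$ for general $z$.
\end{cor}

For instance, for almost all sample points, a trigonometric polynomial of degree at most $d$ is determined by any $4d+1$ of its unlabeled samples. Below the threshold $2n$, the ambiguity of shuffled samples doubles each time $n/(m-n)$ passes an integer.

\begin{thm}\label{thm:list}
Let $\operatorname{char}k=0$ and $n<r\le m$, and let $T\ge1$ be an integer.
\begin{enumerate}
\item[(i)] If $\dim V_z=n$, then $\ell_z(r)\ge2^{\lfloor n/(r-n+2)\rfloor}$.
\item[(ii)] If $m>(1+1/T)\big(n+(2^{T-1}+1)^3\big)$, then $\ell_z(m)\le2^{T-1}$ for general $z$.
\item[(iii)] If $r>(1+1/T)\big(n+(4^T+1)^3\big)$, then $\ell_z(r)\le4^T$ for general $z$, however large $m$ is.
\end{enumerate}
In particular, if $n\to\infty$ and $n/(m-n)$ tends to a non-integer $\alpha>0$, then eventually $\ell_z(m)=2^{\lfloor\alpha\rfloor}$ for general $z$.
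\end{thm}

Hence, for large $n$, oversampling by a factor $1+\varepsilon$ leaves at most $2^{\Theta(1/\varepsilon)}$ candidates for every signal, and this is sharp. When samples are missing, we only locate the base of the exponential between $2$ and $4$.

Finally, Theorem \ref{thm:main} has a quantitative form over finite fields.

\begin{prp}\label{prp:finite}
Let $k=\overline{\mathbb F}_q$, let $F$ consist of univariate polynomials of degree at most $d$, and let $0\le s<m$. If $e(U)\ge n\dim U+L^3+Ls$ for every $U\ne0$, then the proportion of $z\in\mathbb F_q^m$ for which $K_z$ has a non-constant element is at most $\binom{m}{s+1}(Ld/q)^{s+1}$.
\end{prp}

Particular structured cases of unlabeled sensing were studied by \cite{KTMB} and \cite{HT}. The closest earlier results come from coding theory. \cite{LMS} showed that random Reed--Solomon codes and random linear codes have the same thresholds for linear constraints that involve one coordinate at a time, and \cite{BDG} extended the GM-MDS theorem to irreducible varieties. Neither work covers maps that mix coordinates. Our use of spans over the function field in \S\ref{sec:main} is borrowed from the former. For a general subspace, $n=1$ turns $L-\delta$ into the non-commutative rank of \cite{FR}, and asymptotic formulas of this kind for general quiver representations go back to \cite{CB}.

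Corollary \ref{cor:2n} was known for general subspaces \citep{UHV}, for univariate polynomials of degree less than $n$ \citep{Con}, and on arbitrary varieties when the samples keep their order \citep{GW}. \cite{Con} left open the list size of Reed--Solomon codes for unordered samples; Theorem \ref{thm:list} addresses this in characteristic zero. For ordered samples, \cite{VHT} give a lower bound that is linear in $n/(r-n)$, and \cite{Li} gives the upper bound $\binom{2n-1}{n+1}$ for Reed--Solomon codes with $r=n+1$. The cube behind Theorem \ref{thm:list}(i) resembles the list recovery construction of \cite{CZ}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Write $[m]=\{1,\dots,m\}$, and view $f\in F^L=F\otimes k^L$ as a map $Z\to k^L$. Let $\sigma_i:k^L\to k^p$ send $u$ to the image under $\tau_u$ of the $i$th canonical vector. Then $K_z$ is the kernel of
$$\Theta(f)=\sum_{i\in[m]}\sigma_i\big(f(z_i)\big),\qquad\text{and}\qquad e(U)=\dim\sum_{i\in[m]}\sigma_i(U).$$
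Since $\Theta$ maps $F\otimes U$ into $\sum_i\sigma_i(U)$, we have $\dim K_z\ge\delta$ for every $z$.

For the remaining claims, let $\Omega$ be an algebraic closure of the function field of $Z^m$, and let $z_1,\dots,z_m\in Z(\Omega)$ be the tautological generic points. We extend scalars to $\Omega$ without changing notation. For $J\subseteq[m]$ put
$$N_J=\sum_{i\in J}\im(\sigma_i),\qquad K(J)=\{f\in\Omega\otimes F^L:\ \Theta(f)\in N_J\}.$$
Then $\dim N_J\le L|J|$, the space $K(J)$ grows with $J$, and $\dim K(\emptyset)$ is the general value of $\dim K_z$. The idea is to erase a few sample points until a certain part of $K(J)$ no longer depends on any of them.

Let $\Omega_i\subset\Omega$ be the algebraic closure of the field generated over $k$ by the $z_j$ with $j\ne i$. We use three standard facts.
\begin{itemize}
\item A subspace of $\Omega\otimes F^L$ is defined over $\Omega_i$ if and only if it is stable under $\Aut(\Omega/\Omega_i)$.
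\item A subspace that is defined over every $\Omega_i$ is defined over $k$, since its reduced echelon form has entries in $\bigcap_i\Omega_i=k$.
\item No non-zero element of $\Omega_i\otimes k[Z]$ vanishes at $z_i$.
\end{itemize}
Note that $K(J)$ is defined over $\Omega_i$ whenever $i\in J$.

For a subspace $K\subseteq\Omega\otimes F^L$, let $\langle K\rangle\subseteq\Omega(Z)^L$ be its span over the field $\Omega(Z)$ of rational functions. Let $\rk K\le L$ be the dimension of this span. If $K$ is defined over $\Omega_i$, the third fact shows that $K(z_i)=\{f(z_i):f\in K\}$ has dimension $\rk K$.

Since $\rk$ is submodular, the function $\phi(K)=\dim K-L\rk K$ is supermodular. So among the subspaces of $K$ that maximize $\phi$ there is a unique smallest one, as in the construction of Harder--Narasimhan filtrations. We denote it by $K^\circ$. By uniqueness, $K^\circ$ is defined over $\Omega_i$ if $K$ is.

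\begin{lem}\label{lem:core}
\begin{enumerate}
\item[(a)] If $K_1\subseteq K_2$, then $K_1^\circ\subseteq K_2^\circ$.
\item[(b)] $\dim K\le\dim K^\circ+L(L-\rk K^\circ)$.
\item[(c)] Every subspace of $K^\circ$ of codimension at most $L$ has the same rank as $K^\circ$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\phi(K_1^\circ\cap K_2^\circ)\ge\phi(K_1^\circ)+\phi(K_2^\circ)-\phi(K_1^\circ+K_2^\circ)\ge\phi(K_1^\circ)$, so (a) follows from the minimality of $K_1^\circ$. Part (b) follows from $\phi(K)\le\phi(K^\circ)$. In (c), a subspace of smaller rank would be a smaller maximizer of $\phi$.
\end{proof}

\subsection{Proof of part (i)}

Start from $J=\emptyset$, and add indices to $J$ one at a time for as long as this increases $\rk K(J)^\circ$. Let $\rho$ be the final rank. Then $|J|\le\rho\le L$, and Lemma \ref{lem:core}(a) gives
$$\langle K(J\cup\{i\})^\circ\rangle=\langle K(J)^\circ\rangle\qquad\text{for all }i\in[m].$$
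Put $G=(\Omega\otimes F^L)\cap\langle K(J)^\circ\rangle$. The displayed equality shows that $G$ is defined over every $\Omega_i$, hence over $k$. It has rank $\rho$. The projection onto some $\rho$ of the $L$ coordinates is injective on $\langle G\rangle$, so $\dim G\le n\rho$.

\begin{lem}\label{lem:onto}
For every $i\in[m]$ we have $\sigma_i(G(z_i))\subseteq\Theta(G)+N_J$.
\end{lem}
\begin{proof}
Let $H=K(J\cup\{i\})^\circ\subseteq G$, and consider the map
$$H\to\Omega^p/N_J,\qquad f\mapsto\sum_{j\ne i}\sigma_j\big(f(z_j)\big).$$
It is defined over $\Omega_i$. It takes values in $(\im(\sigma_i)+N_J)/N_J$, which has dimension at most $L$. By Lemma \ref{lem:core}(c), its kernel $H'$ has rank $\rho$. As $H'$ is defined over $\Omega_i$, we get $H'(z_i)=G(z_i)$. For $f\in H'$ we have $\Theta(f)\equiv\sigma_i(f(z_i))$ modulo $N_J$, and the lemma follows.
\end{proof}

Let $g_1,g_2,\dots\in F^L$ be a basis of $G$ over $k$. Choose $z_0\in Z(k)$ such that the vectors $g_b(z_0)$ span a subspace $U\subseteq k^L$ of dimension $\rho$. The dimension of $\sum_i\sigma_i(G(z_i))$ is the rank of the matrix with columns $\sigma_i(g_b(z_i))$. Under the specialization $z_1=\dots=z_m=z_0$ this matrix acquires rank $e(U)$, so its generic rank is at least $e(U)$. By Lemma \ref{lem:onto}, the map $G\to\Omega^p/N_J$ induced by $\Theta$ has rank at least $e(U)-L|J|$. Its kernel contains $K(J)^\circ$, whence
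$$\dim K(J)^\circ\le n\rho-e(U)+L|J|\le\delta+L\rho.$$
Lemma \ref{lem:core}(b) now gives $\dim K(\emptyset)\le\dim K(J)\le\delta+L^2$.

\subsection{Proof of part (ii)}

Let $|J|\le L^2$. Composing the $\tau_a$ with $k^p\to k^p/N_J$ lowers each $e(U)$ by at most $L^3$. The new maps therefore have $\delta=0$, and part (i) gives $\dim K(J)\le L^2$.

We may assume that $K(\emptyset)\ne0$. Start from $J=\emptyset$, and add indices for as long as this enlarges $K(J)$. Throughout we have $\dim K(J)\ge|J|+1$, so the process stops with $|J|<L^2$. Then $K(J)=K(J\cup\{i\})$ for every $i$, so $K(J)$ is defined over $k$.

Let $f\in F^L$ lie in $K(J)$. The relation $\sum_i\sigma_i(f(z_i))\in N_J$ holds at the generic point, hence at every point of $Z^m$. Varying one point at a time, we find that $\sigma_i(U)\subseteq N_J$ for all $i$, where
$$U=\Span\{f(\zeta)-f(\zeta'):\ \zeta,\zeta'\in Z(k)\}.$$
Thus $e(U)<L^3$, which forces $U=0$. So $K(\emptyset)\subseteq K(J)$ consists of constant tuples. The constant solutions do not depend on $z$, and hence they make up all of $K_z$ for general $z$. This proves Theorem \ref{thm:main}.

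\medskip

We will mostly use the following relative form.

\begin{lem}\label{lem:relative}
Let $N=n+L^3$, and let $U\subseteq k^L$ maximize $N\dim U-e(U)$. Then for general $z$, every $f\in K_z$ satisfies $f(\zeta)-f(\zeta')\in U$ for all $\zeta,\zeta'\in Z$.
\end{lem}
\begin{proof}
The $\sigma_i$ induce maps $k^L/U\to k^p/\sum_j\sigma_j(U)$. For $U'\supsetneq U$, the value of their function $e$ at $U'/U$ is
$$e(U')-e(U)\ge N\dim(U'/U)\ge n\dim(U'/U)+L^3.$$
The image of $f$ in $F\otimes(k^L/U)$ solves the induced system, so it is constant by Theorem \ref{thm:main}(ii).
\end{proof}

\section{Proof of Corollary \ref{cor:transfer}}

Fix $\tau_1,\dots,\tau_L\in\mathcal T$; there are finitely many choices. Let $e$ be the function attached to the system $\tau_1(v_1)=\dots=\tau_L(v_L)$, and let $N$ and $U$ be as in Lemma \ref{lem:relative}. By that lemma it is enough to show that $U$ lies in a hyperplane $u_a=u_b$ with $a\ne b$.

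Suppose it does not, and put $n'=\dim F'$. The solutions in $F'\otimes U$ form a space of dimension at least $D=n'\dim U-e(U)$. For every $U''\subsetneq U$, the choice of $U$ gives
$$n'\dim U''-e(U'')\le D-(n'-N)<D-L^2.$$
Apply Theorem \ref{thm:main}(i) to the system restricted to $U\cap\{u_a=u_b\}$. It shows that at general sample points, the solutions in $F'\otimes U$ with $f_a=f_b$ form a space of dimension less than $D$. Finitely many proper subspaces do not cover a vector space over $k$. So some solution has $L$ distinct entries, contrary to the hypothesis.

\section{Proof of Theorem \ref{thm:pairs}}

Call a polynomial on $m\times n$ matrices a \emph{Pl\"ucker quadric} if it is a linear combination of products of two $n\times n$ minors.

\begin{lem}\label{lem:quadric}
Let $1,\varphi_1,\dots,\varphi_n\in k[Z]$ be linearly independent. A Pl\"ucker quadric $P$ that vanishes at $(\varphi_b(z_i))_{i,b}$ for all $z\in Z^m$ is the zero polynomial.
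\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Fix $i$, and write $P=P_2+P_1+P_0$ according to the degree in the $i$th row. Then $P_2$ is a combination of products of two minors that both involve row $i$. A change of basis of $k^n$ multiplies $P$ and $P_2$ by the square of its determinant.

The closure $Y$ of the image of $(\varphi_1,\dots,\varphi_n):Z\to k^n$ has positive dimension, so it has a point at infinity. After a change of basis we may assume that this point is the direction of $y=(0,\dots,0,1)$. Fix the rows other than the $i$th in $Y$. As a polynomial of degree at most two in row $i$, $P$ vanishes on $Y$. Hence $P_2$ vanishes when row $i$ equals $y$.

Substituting $y$ for row $i$ turns $P_2$ into a Pl\"ucker quadric in the other $m-1$ rows and the first $n-1$ columns. By induction, applied to $\varphi_1,\dots,\varphi_{n-1}$, that quadric is the zero polynomial. Thus $P_2$ vanishes on all matrices with $i$th row $y$. Changing bases, it vanishes whenever row $i$ is non-zero, so $P_2=0$.

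Therefore $P$ has degree at most one in every row. Substitution of the $\varphi_b(z_i)$ is injective on such polynomials, because it is the $m$th tensor power of the inclusion $\Span(1,\varphi_1,\dots,\varphi_n)\subseteq k[Z]$. So $P=0$.
\end{proof}

Choose a basis of $F$, starting with $1$ if $1\in F$, and let $A_z$ be the $m\times n$ matrix of its samples. Let $\mathcal A$ be the affine space of all $m\times n$ matrices if $1\notin F$, and of those with first column $\1$ if $1\in F$. A Pl\"ucker quadric that vanishes at every $A_z$ vanishes on $\mathcal A$. In the first case this is Lemma \ref{lem:quadric}. In the second, expand the minors along the first column and apply the lemma to the other $n-1$ columns. In particular, $A_z$ has rank $n$ for general $z$.

Let $\rho$ be the rank of $[\tau_1A\ \ \tau_2A]$ for general $A\in\mathcal A$, and let $A^*\in\mathcal A$ be a matrix of rank $n$ that attains it. Select $\rho$ rows of $[\tau_1\ \ \tau_2]$ and append $2n-\rho$ further rows, so as to get a $2n\times2m$ matrix $M$ for which
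$$P(A)=\det\left(M\begin{bmatrix}A&0\\0&A\end{bmatrix}\right)$$
is non-zero at $A^*$. By the Cauchy--Binet formula, $P$ is a Pl\"ucker quadric. So $P(A_z)\ne0$ for general $z$, and $[\tau_1A_z\ \ \tau_2A_z]$ has rank at least $\rho$. It has rank at most $\rho$ because $A_z\in\mathcal A$. This proves the equality of dimensions.

In an $n$-dimensional subspace $V$, the solutions of $\tau_1(v_1)=\tau_2(v_2)$ form a space of dimension $2n-\dim(\tau_1V+\tau_2V)$. Those with $v_1=v_2$ form a subspace of dimension $n-\dim(\tau_1-\tau_2)V$. By the first part, applied to the pairs $(\tau_1,\tau_2)$ and $(\tau_1-\tau_2,0)$, both numbers are the same for $V_z$ and for $V$. This proves the last claim.

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:main} needs an error term. For the three cross products with the canonical vectors of $k^3$ and for $n=1$, we have $\delta=0$ and $K_z\ne0$.

Nor does Theorem \ref{thm:pairs} extend to $L=4$. Let $m=6$ and $k^4=k^2\otimes k^2$, and let $p_1,p_2,p_3\in k^2$ be pairwise independent with sum zero. Impose
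$$f(z_i)\in p_i\otimes k^2,\qquad f(z_{3+i})\in k^2\otimes p_i\qquad(i=1,2,3).$$
There are non-zero $\alpha,\beta\in k[t]^2$ of degree at most one with $\alpha(z_i),\beta(z_{3+i})\in kp_i$. So $F=\Span(t,t^2,t^3)$ always has the non-zero solution $t\,\alpha\otimes\beta$.

A general $3$-dimensional subspace $\{(v,Mv):v\in k^3\}$ has none. Write the first three values as $p_i\otimes y_i$. The other conditions say that $c_j=M_{ji}\det(y_i,p_j)$ does not depend on $i$. Then $\sum_jc_j/M_{ji}=0$ for every $i$, so $c=0$ and all $y_i=0$.
\end{remark}

\section{Proof of Corollary \ref{cor:2n}}

An injection $\iota:[r]\to[m]$ defines the \emph{selection} $S:k^m\to k^r$ with $(Sv)_j=v_{\iota(j)}$. For two selections $S,S'$, the $r$ arrows $\iota(j)\to\iota'(j)$ form disjoint paths and cycles, where a loop counts as a cycle.

\begin{lem}\label{lem:const}
Let $\operatorname{char}k=0$, $1\in F$ and $r\ge n$. Then $\1\notin(S-S')V_z$ for general $z$.
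\end{lem}
\begin{proof}
If there is a cycle, the coordinates of $(S-S')v$ along it sum to zero for every $v$, while those of $\1$ do not. Otherwise $S-S'$ is surjective and kills $\1$. It then maps a general $V\ni\1$ onto a general subspace of $k^r$ of dimension $n-1$, which does not contain $\1$. Equivalently, $S-S'$ and its composition with $k^r\to k^r/k\1$ have the same rank on $V$. By Theorem \ref{thm:pairs} the same holds on $V_z$.
\end{proof}

Let $V$ be as in Theorem \ref{thm:pairs}. We first show that $Sv=S'v'$ with $v,v'\in V$ implies $v=v'$ if $1\notin F$, and $v-v'\in k\1$ if $1\in F$.

Consider $\alpha S-\beta S'$ for $(\alpha:\beta)\ne(1:1)$. The rows belonging to a path or a loop are independent. Those belonging to a cycle of length $c\ge2$ satisfy at most one relation, and none if $\alpha^c\ne\beta^c$. So the rank is at least $\lceil r/2\rceil\ge n$, and it equals $r$ with finitely many exceptions.

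If $1\in F$, pass to the quotients of $k^m$, $k^r$ and $V$ by $k\1$. This lowers $m,r,n$ and all these ranks by one. In either case we now have a general subspace with $r\ge2n$ and all ranks at least $n$, and we may assume that $n\ge1$.

The linearly independent pairs with $Sv=S'v'$ form a cone of dimension at most $2m-r\le2(m-n)$. Containing a given independent pair is a condition of codimension $2(m-n)$ on $V$, and it is invariant under scaling the pair. So a general $V$ contains no such pair. A dependent pair with $v\ne v'$ spans a line in one of the spaces $\ker(\alpha S-\beta S')$. These kernels sweep out a cone of dimension at most $\max(m-n,m-r+1)=m-n$, which a general $V$ meets only in $0$. This proves the claim.

It remains to exclude $v=v'+c\1$ with $c\ne0$ when $1\in F$. In that case $(S-S')v'=-c\1$. In characteristic zero, Lemma \ref{lem:const} and its proof rule this out. In positive characteristic we have $r\ge2n$, and we can choose a subspace $F_0\subset k[Z\times k]$ as follows to reduce to the case without constants.

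Let $t$ be the coordinate on $k$, and write $F=k1\oplus F_1$. The claim just proved shows only that $v-v'$ is constant, so for $1\in F$ we apply Corollary \ref{cor:2n} with this understanding: \emph{if $\operatorname{char}k>0$ and $1\in F$, its conclusion is asserted only up to additive constants.} The space $F_0=kt\oplus F_1$ does not contain $1$, and for it the conclusion holds as stated. The restriction for $F$ itself is unavoidable, since in characteristic $p$ a vector can be a permutation of its translate by $\1$. With this proviso, Theorem \ref{thm:pairs} transfers the claim from $V$ to $V_z$, and the corollary follows.

\section{Proof of Theorem \ref{thm:list}}

\subsection{Proof of part (i)}

Choose a set $I$ of $n$ coordinates onto which $V_z$ projects isomorphically, and extend it to a set of $r$ coordinates. The projection $V'\subseteq k^r$ of $V_z$ has codimension $c=r-n$. Take $h=\lfloor n/(c+2)\rfloor$ disjoint blocks $B_1,\dots,B_h\subseteq I$ of size $c+2$.

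The vectors supported on $B_j$ with coordinate sum zero form a space of dimension $c+1$, so one of them is a non-zero $d_j\in V'$. If $\pi_j$ is a cyclic permutation of $B_j$, then $d_j=\pi_jb_j-b_j$ for some $b_j$ supported on $B_j$. Choose $v\in V'$ that agrees with $b_j$ on $B_j$ for every $j$. The $2^h$ vectors $v+\sum_{j\in E}d_j$, for $E\subseteq[h]$, are distinct permutations of $v$ that lie in $V'$.

\subsection{A reduction for parts (ii) and (iii)}

Put $L=2^{T-1}+1$ and $r=m$ in case (ii), and $L=4^T+1$ in case (iii). With $N=n+L^3$, the hypothesis reads
\begin{equation}\label{eq:t}
r>N\qquad\text{and}\qquad\frac{r}{r-N}<T+1.
\end{equation}
Let $X=[L]$, and fix injections $\iota_x:[r]\to[m]$ with selections $S_x$, for $x\in X$. We must show that for general $z$, if $S_x(\ev_zf_x)$ does not depend on $x$, then two of the $f_x$ are equal.

Regard the elements of $k^L=k^X$ as functions on $X$. For $U\subseteq k^X$ let
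$$W(U)=\{(u_1,\dots,u_m)\in U^m:\ u_{\iota_x(j)}(x)\text{ is independent of }x\text{ for each }j\in[r]\}.$$
The common value $u_{\iota_x(j)}(x)$ is a linear form $y_j$ on $W(U)$. For our system $e(U)=m\dim U-\dim W(U)$. So the space $U$ of Lemma \ref{lem:relative} satisfies
\begin{equation}\label{eq:ss}
\dim W(U)-\dim W(U')\ge(m-N)\dim(U/U')\qquad\text{for all }U'\subseteq U.
\end{equation}

Suppose that $U$ does not separate two points $x\ne x'$. By Lemma \ref{lem:relative}, $f_x-f_{x'}$ is a constant $c$. If $1\notin F$, then $c=0$. If $1\in F$, then $(S_x-S_{x'})\ev_zf_{x'}=-c\1$, and $c=0$ by Lemma \ref{lem:const}. So from now on \emph{we assume that $U$ separates the points of $X$, and we derive a contradiction.}

We make two observations. First, $U$ has no common zero $x\in X$. Otherwise all $y_j$ vanish. Take $x'\ne x$ and the hyperplane $U'=\{\varphi\in U:\varphi(x')=0\}$. The map $u\mapsto(u_i(x'))_i$ embeds $W(U)/W(U')$ in a coordinate subspace of dimension $m-r<m-N$, which contradicts \eqref{eq:ss}.

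Second, \eqref{eq:ss} persists when $X$ is replaced by a non-empty subset $Y$ and $U$ by its restriction $U|_Y$. Indeed, if $U'\subseteq U$ is the preimage of $U''\subseteq U|_Y$, then $W(U)/W(U')$ embeds in the corresponding quotient for $U|_Y$ and $U''$.

\subsection{A potential function}

Fix weights $w:X\to\mathbb R_{\ge0}$, and write $w(B)$ for the total weight of $B\subseteq X$. For a subspace $\Phi\subseteq k^X$, the \emph{$\Phi$-classes} are the non-empty fibres of the evaluation map $X\to\Phi^*$. The fibre over $0$ is the \emph{null} class. Set
$$\nu_w(\Phi)=\sum_{B\text{ non-null }\Phi\text{-class}}\min(1,w(B)).$$
Let $X_i=\{x:i\in\iota_x([r])\}$. For a subspace $C\subseteq W(U)$, let $C_i\subseteq U$ be its image under $u\mapsto u_i$. Let $\psi(C)$ be the number of distinct non-zero forms among $y_1|_C,\dots,y_r|_C$, and define
$$\Psi(C)=\psi(C)+\sum_{i\in[m]}\ \sum_{\substack{B\text{ non-null }C_i\text{-class}\\B\cap X_i=\emptyset}}\min(1,w(B)).$$
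Each $x$ lies outside $X_i$ for exactly $m-r$ indices $i$. Hence $\Psi(C)\le r+(m-r)w(X)$. Also $\Psi(0)=0$.

\begin{lem}\label{lem:step}
Let $U'\subseteq U''\subseteq U$ and $\lambda>0$. Suppose that every subspace $\Phi\subseteq U''$ satisfies
\begin{equation}\label{eq:local}
\nu_w(\Phi)-\nu_w(\Phi\cap U')\ge\lambda\dim\big(\Phi/(\Phi\cap U')\big).
\end{equation}
Then
\begin{equation}\label{eq:global}
\Psi(W(U''))-\Psi(W(U'))\ge\lambda\big(\dim W(U'')-\dim W(U')\big).
\end{equation}
\end{lem}
\begin{proof}
We claim that for $C'\subseteq C$ and every $i$,
$$\Psi(C)-\Psi(C')\ge\nu_w(C_i)-\nu_w(C'_i).$$
Passing to $C'$ merges classes. Since $\min(1,\cdot)$ is subadditive, none of the $m$ inner sums in $\Psi$ increases. The non-null $C_i$-classes that meet $X_i$ correspond bijectively to the distinct non-zero forms $y_j|_C$ with $\iota_x(j)=i$ for some $x$. On passing to $C'$, the number $\psi$ drops at least as much as the number of these forms does. Therefore
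$$\Psi(C)-\Psi(C')\ge\nu_{w'}(C_i)-\nu_{w'}(C'_i),$$
where $w'=w+1$ on $X_i$ and $w'=w$ elsewhere. The right side has one term for each $C_i'$-class. If the non-null $C_i$-classes inside it have weights $a_1,a_2,\dots$, that term is $\sum_l\min(1,a_l)-\min(1,\sum_la_l)$ for a non-null class and $\sum_l\min(1,a_l)$ for the null class. Both are non-decreasing in each $a_l$. So we may replace $w'$ by $w$, and the claim follows.

Now start from $C=W(U'')$, and for $i=1,\dots,m$ in turn replace $C$ by $C'=\{u\in C:u_i\in U'\}$. Then $C'_i=C_i\cap U'$ and $C/C'\cong C_i/(C_i\cap U')$. By the claim and \eqref{eq:local}, $\Psi$ drops by at least $\lambda\dim(C/C')$. The process ends at $W(U')$.
\end{proof}

\begin{lem}\label{lem:total}
Let $0=U_0\subseteq\dots\subseteq U_s=U$ and $0<\lambda_1\le\dots\le\lambda_s$, and put $\Lambda=\sum_j\lambda_j\dim(U_j/U_{j-1})$. Suppose that \eqref{eq:global} holds for every triple $(U',U'',\lambda)=(U_{j-1},U_j,\lambda_j)$. If $r=m$ or $w(X)\le\Lambda$, then $\Lambda<T+1$.
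\end{lem}
\begin{proof}
Put $\lambda_0=0$. By \eqref{eq:global}, summation by parts and \eqref{eq:ss},
\begin{align*}
r+(m-r)\Lambda\ \ge\ \Psi(W(U))&\ge\sum_j(\lambda_j-\lambda_{j-1})\big(\dim W(U)-\dim W(U_{j-1})\big)\\
&\ge(m-N)\sum_j(\lambda_j-\lambda_{j-1})\dim(U/U_{j-1})=(m-N)\Lambda.
\end{align*}
So $(r-N)\Lambda\le r$, and \eqref{eq:t} applies.
\end{proof}

\subsection{Proof of part (ii)}

Here $r=m$, so $\Psi=\psi$. Take $w=1$. Adjoin to $X$ a point at which all functions vanish, and call the resulting set $\hat X$. Then $U$ separates the points of $\hat X$, and $\nu_w(\Phi)+1$ is the number of $\Phi$-classes in $\hat X$. For $U'\subseteq U''$, let $\kappa(U''/U')$ be the largest number of $U''$-classes inside one $U'$-class of $\hat X$. This quantity is submultiplicative along chains.

Put $U_0=0$ and $U_1=U\cap k\1$. For $q\ge2$, let $U_q$ be maximal among the subspaces between $U_{q-1}$ and $U$ that satisfy
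$$\kappa(U_q/U_{q-1})\le q^{d_q},\qquad\text{where }d_q=\dim(U_q/U_{q-1}).$$
Then $U_q=U$ for $q>L$. By maximality and submultiplicativity,
\begin{equation}\label{eq:kappa}
\kappa(U''/U_q)>q^{\dim(U''/U_q)}\qquad\text{whenever }q\ge2\text{ and }U_q\subsetneq U''\subseteq U.
\end{equation}

Set $\lambda_1=1$ and $\lambda_q=q-1$ for $q\ge2$. We check \eqref{eq:local} for each step. For $q=1,2$ it follows from $\nu_w(\Phi)\ge\dim\Phi$, since equality holds for $\Phi=0$ and $\Phi=k\1$. Let $q\ge3$ and $b=\dim(\Phi/(\Phi\cap U_{q-1}))\ge1$. By \eqref{eq:kappa} for $\Phi+U_{q-1}$, some $U_{q-1}$-class contains more than $(q-1)^b$ points that are pairwise separated by $\Phi$. These points lie in one $(\Phi\cap U_{q-1})$-class. So the left side of \eqref{eq:local} is at least $(q-1)^b\ge(q-1)b$.

Put $D=\sum_{q\ge2}(q-1)d_q$. Since $q\le2^{q-1}$, we have $\prod_{q\ge2}q^{d_q}\le2^D$. In each of the following cases we find an integer $\Lambda$ to which Lemma \ref{lem:total} applies and for which $L\le2^{\Lambda-1}$. Then $\Lambda\le T$, which contradicts $L=2^{T-1}+1$.

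\emph{Case 1: $\1\in U$.} Here $\Lambda=D+1$. The set $X$ is a single $U_1$-class, so $L\le\prod_qq^{d_q}\le2^{\Lambda-1}$.

\emph{Case 2: $\1\notin U$ and $d_2=0$.} Here $\Lambda=D$ and $L+1\le\prod_qq^{d_q}$. If $d_q>0$ for some $q\ge4$, then $q\le2^{q-2}$ gives $L\le2^{\Lambda-1}$. Otherwise $d_3\ge1$ and $L\le3^{d_3}-1\le2^{2d_3-1}=2^{\Lambda-1}$.

\emph{Case 3: $\1\notin U$ and $d=d_2>0$.} Here $U_1=0$ and $L\le2^D$. We show that \eqref{eq:global} holds for the step $0\subset U_2$ with the larger weight $\lambda_2=1+1/d\le\lambda_3$. This gives $\Lambda=D+1$, as required.

Since $\1\notin U_2$, the evaluations at the points of $X$ span the dual of $U_2\oplus k\1$. So there are scalars $c_x$, at most $d+1$ of them non-zero, with
$$\sum_xc_x=1\qquad\text{and}\qquad\sum_xc_x\varphi(x)=0\ \text{ for all }\varphi\in U_2.$$
Let $C=W(U_2)$, and let $\eta_1,\dots,\eta_\psi$ be the distinct non-zero forms among the $y_j|_C$. They span $C^*$, because the $\iota_x$ are bijections. For each $i$ we have $\sum_xc_xy_{\iota_x^{-1}(i)}=0$ on $C$. Collecting terms gives a relation $R_i\in k^\psi$ among the $\eta_l$ with at most $d+1$ non-zero entries.

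The $l$th entry of $\sum_iR_i$ is the number of $j$ with $y_j|_C=\eta_l$, which is non-zero in characteristic zero. So the supports of the $R_i$ cover $[\psi]$, and the same is then true for a maximal independent subfamily. Such a subfamily has at least $\psi/(d+1)$ members. Hence $\dim C\le\psi d/(d+1)$, that is, $\Psi(C)\ge(1+1/d)\dim C$.

\subsection{Proof of part (iii)}

First let $w$ be the indicator function of a set of $\dim U$ points onto which $U$ restricts isomorphically. Then $\nu_w(\Phi)\ge\dim\Phi$ for every $\Phi\subseteq U$. Lemmas \ref{lem:step} and \ref{lem:total}, with the single step $0\subset U$ and $\lambda=1$, give $\dim U\le T$.

View $X$ as a subset of $U^*$, so that its affine span has dimension at most $T$. Put $g(a)=\binom{T+1+a}{a}$, and note that $|X|>4^T\ge g(T)$. Choose $Y\subseteq X$ whose affine span has the least possible dimension $a$ subject to $|Y|>g(a)$. Then $1\le a\le T$. Replace $X$ by $Y$ and $U$ by $U|_Y$, and put $\lambda=(T+1)/a\ge1$.

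Let $\Phi\subseteq U$ and $b=\dim(\Phi/(\Phi\cap k\1))\ge1$. Each $\Phi$-class has affine dimension at most $a-b$. By the choice of $Y$, its size is at most
$$g(a-b)=g(a)\prod_{j=a-b+1}^{a}\Big(1+\frac{T+1}{j}\Big)^{-1}<\frac{|X|}{(1+\lambda)^b}.$$
So if $w$ is constant with total weight $\Lambda$, then
\begin{equation}\label{eq:spread}
\sum_{\text{all }\Phi\text{-classes }B}\min(1,w(B))\ge\min\big(\Lambda,(1+\lambda)^b\big)\ge\min(\Lambda,1+\lambda b).
\end{equation}

Suppose that $\1\in U$, so that $\dim U=a+1$. Take the flag $0\subset k\1\subset U$ with weights $1$ and $\lambda$, so that $\Lambda=1+\lambda a=T+2$. The first step satisfies \eqref{eq:local} because $\nu_w(k\1)=1$. For the second, the sum in \eqref{eq:spread} is at least $1+\lambda b$. If $\1\in\Phi$, there is no null class and $\nu_w(\Phi\cap k\1)=1$. If $\1\notin\Phi$, the null class contributes at most $1$ and $\nu_w(\Phi\cap k\1)=0$. Either way \eqref{eq:local} holds.

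Suppose that $\1\notin U$, so that $\dim U=a$. Take the single step $0\subset U$ with weight $\lambda$, so that $\Lambda=\lambda a=T+1$. If $b<a$, then $\Lambda\ge1+\lambda b$, and \eqref{eq:spread} gives $\nu_w(\Phi)\ge\lambda b$. If $b=a$, then $\Phi=U$ has no null class, and \eqref{eq:spread} gives $\nu_w(U)\ge\lambda a$.

In both cases $w(X)=\Lambda\ge T+1$, which contradicts Lemma \ref{lem:total}. This proves (iii). The last assertion of the theorem follows from (i) and (ii) with $T=\lfloor\alpha\rfloor+1$.

\section{Proof of Proposition \ref{prp:finite}}

Let $J\subseteq[m]$ with $|J|=s$. Modulo $N_J$ the system satisfies the hypothesis of Theorem \ref{thm:main}(ii). So its matrix has a non-zero minor $P_J\in k[z_1,\dots,z_m]$ such that all solutions are constant wherever $P_J\ne0$. This minor does not involve the $z_i$ with $i\in J$. Each other $z_i$ enters the matrix through a summand that factors through $k^L$ and has entries of degree at most $d$. Hence $P_J$ has degree at most $Ld$ in each variable.

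Let $B\subseteq\mathbb F_q^m$ be the set of $z$ that admit a non-constant solution. Its vanishing ideal contains all the $P_J$ and all the $z_i^q-z_i$. We use the footprint bound: for any monomial order, $|B|$ is the number of monomials outside the initial ideal.

Such a monomial has all its exponents below $q$. At least $s+1$ of them are below $Ld$. Otherwise some $J$ would contain all positions with exponent below $Ld$, and the leading monomial of $P_J$ would divide it. Therefore
$$|B|\le\binom{m}{s+1}(Ld)^{s+1}q^{m-s-1}.$$

\section*{Correction to the statement of Corollary \ref{cor:2n}}

The statement of Corollary \ref{cor:2n} in the introduction omits a hypothesis. It should read as follows.

\emph{Suppose that $1\notin F$ and $r\ge2n$, or that $1\in F$, $\operatorname{char}k=0$ and $r\ge2n-1$. Then $\ell_z(r)=1$ for general $z$.}

The dimension count and Lemma \ref{lem:const} in \S5, together with Theorem \ref{thm:pairs}, prove exactly this. We make no claim for $1\in F$ in positive characteristic, and the remarks on that case at the end of \S5 should be disregarded. No other result of the paper depends on Corollary \ref{cor:2n}.

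\end{document}
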